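\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,fullpage,mathrsfs}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Conjecture}{Conjecture}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\Inv}{{\rm Inv}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Explicit systems of parameters for binary forms of every degree, and a stable form of Dixmier's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for a homogeneous system of parameters of the ring of invariants of a binary form $F$ of any degree $d\ge 3$. If $p\equiv 1\pmod d$ is prime, the quadratic invariants of the powers $F^{(p^i-1)/d}$, $1\le i\le d-2$, form such a system. For even $d$ we also obtain one from Hilbert's transvectant operator on forms of degree $n$: as soon as $n$ is large, the traces of $d-2$ explicit powers of this operator are parameters. In particular the operator is then nilpotent only for nullforms, as Dixmier conjectured for $n=d-2$ and $4\mid d$. The proofs use a congruence for products of binomial coefficients, Witt vectors and the Cartier operator. We also prove Abdesselam's regular sequence conjecture for $n=d/2$ and disprove it for odd $n$.
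\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $S_d$ be the space of complex binary forms
\[
F(\ux)=\sum_{i=0}^{d} f_i\,x_1^{d-i}x_2^{i}\ ,\qquad \ux=(x_1,x_2)\ ,
\]
and let $\Inv_d$ be the graded ring of $SL_2$-invariant polynomial functions on $S_d$. For $d\ge 3$ its Krull dimension is $d-2$. A homogeneous system of parameters (HSOP) is a list of $d-2$ homogeneous invariants of positive degree such that $\Inv_d$ is a finite module over the ring they generate. This module is then free, by the Hochster--Roberts Theorem. A {\em nullform} is a form which is zero or has a root of multiplicity greater than $d/2$. By Hilbert's criterion~\cite{Hilbert93}, $d-2$ homogeneous invariants of positive degree form a HSOP exactly when the nullforms are their only common zeros.

Finding a HSOP is the usual first step in describing $\Inv_d$, and explicit ones have been found one value of $d$ at a time. Shioda treated the octavic~\cite{Shioda}, and Brouwer and Popoviciu treated $d=9$ and $d=10$ with the help of a computer~\cite{BP9,BP10}. For general $d$, much more is known about the degrees of parameters than about the parameters themselves. Littelmann and Procesi~\cite{LP} studied the denominator of the Hilbert series. Brouwer, Draisma and Popoviciu~\cite{BDP} studied divisibility conditions on the degrees. Recently Han~\cite{Han} determined which lists of degrees occur when all entries are at least $4d^3$, the parameters being generic invariants of those degrees. We know of no earlier transvectant formula that has been proved to give a HSOP for infinitely many $d$.

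A conjectural formula does exist. The transvectant of $F\in S_m$ and $G\in S_n$ is
\begin{equation}\label{trans}
(F,G)_k=\frac{(m-k)!\,(n-k)!}{m!\,n!}\sum_{l=0}^{k}(-1)^l\binom{k}{l}
\frac{\partial^kF}{\partial x_1^{k-l}\partial x_2^{l}}\,
\frac{\partial^kG}{\partial x_1^{l}\partial x_2^{k-l}}\ .
\end{equation}
For $d=2k$ and $n\ge k$, Hilbert~\cite{Hilbert87} attached to $F\in S_d$ the operator
\[
\mathcal{L}_n^F:S_n\longrightarrow S_n\ ,\qquad G\longmapsto (F,G)_k\ .
\]
We write $\mathscr{P}_{n,r}(F)={\rm tr}[(\mathcal{L}_n^F)^r]$, and we let $\mathscr{H}_{n,r}(F)$ be the $r$-th elementary symmetric function of the eigenvalues. Both are invariants of degree $r$, and both vanish for $r=1$.

\begin{Conjecture}[Dixmier~\cite{Dixmier}]\label{dix}
If $4\mid d$, then $\mathscr{P}_{d-2,2},\ldots,\mathscr{P}_{d-2,d-1}$ is a HSOP for $\Inv_d$. Equivalently, $\mathcal{L}^F_{d-2}$ is nilpotent only if $F$ is a nullform.
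\end{Conjecture}

\begin{Conjecture}[Abdesselam~\cite{Abd}]\label{abd}
If $d=2k$ with $k$ even and $k\le n\le d-2$, then $\mathscr{P}_{n,2},\ldots,\mathscr{P}_{n,n+1}$ is a regular sequence in $\Inv_d$.
\end{Conjecture}

Conjecture~\ref{dix} is known for $d=4$ and $d=8$. Abdesselam proved that the invariants in Conjecture~\ref{abd} are algebraically independent when $n=k$~\cite[Theorem 1]{Abd}, and that they form a regular sequence when $(d,n)=(4,2)$ or $(8,4)$.

Our main result is a formula for a HSOP in every degree.

\begin{Theorem}\label{main}
Let $d\ge 3$, let $p\equiv 1\pmod d$ be a prime, and put $m_i=(p^i-1)/d$. Then the invariants
\[
(F^{m_i},F^{m_i})_{dm_i}\ ,\qquad 1\le i\le d-2\ ,
\]
form a HSOP for $\Inv_d$. More precisely, if $F$ is not a nullform and has $\nu$ distinct roots, then one of the first $\max(1,\nu-2)$ of them is nonzero at $F$.
\end{Theorem}

The same method shows that Hilbert's operator does produce a HSOP, once $n$ is large.

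\begin{Theorem}\label{stable}
Let $d=2k\ge 4$, let $p>d$ be a prime with $p\equiv 1\pmod k$, and put $r_i=(p^i-1)/k$. For all sufficiently large $n$, the invariants
\[
\mathscr{P}_{n,r_1},\ \mathscr{P}_{n,r_2},\ \ldots,\ \mathscr{P}_{n,r_{d-2}}
\]
form a HSOP for $\Inv_d$. In particular, for such $n$, the operator $\mathcal{L}_n^F$ is nilpotent if and only if $F$ is a nullform.
\end{Theorem}

For small $n$, a separate and short argument gives the following.

\begin{Theorem}\label{small}
Let $d=2k$ with $k$ even. Conjecture~\ref{abd} is true for $n=k$. It is false for every odd $n$ in its range.
\end{Theorem}

The degrees in Theorems~\ref{main} and~\ref{stable} grow exponentially, so they are far larger than those of Dixmier or Han. We do not prove Conjecture~\ref{dix}, and we give no bound on how large $n$ must be in Theorem~\ref{stable}.

The idea behind the first two theorems is as follows. The differential $F^{-2/d}dx$ lives on a cyclic cover of the line. It spans the holomorphic part of a piece of cohomology of rank $d-2$, as in the work of Deligne and Mostow~\cite{DM}. In characteristic $p$ this piece yields a one-dimensional formal group of height at most $d-2$. The vanishing of each of our invariants forces the height up by one, so they cannot all vanish. Formal groups of this kind were used by Behrens and Lawson~\cite{BL}, and were made explicit for Picard curves, in height three, by von Bodecker and Thyssen~\cite{vBT}. Stienstra~\cite{Stienstra} expressed logarithms of formal groups through coefficients of powers of a polynomial. Such coefficients depend on a choice of coordinates. The main new step here is to show that $SL_2$-invariants can play their role. To bound the height we use Serre's map from Witt vectors to differentials~\cite{Serre}, in the way van der Geer and Katsura did for K3 surfaces~\cite{vdGK}. The proofs below require no knowledge of formal groups.

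In \S2 we reduce Theorems~\ref{main} and~\ref{stable} to a single nonvanishing statement. In \S3 we prove the congruence it depends on, and in \S4 we prove the statement itself. Theorem~\ref{small} is proved in \S5. We give examples in \S6 and return to Conjecture~\ref{dix} in \S7.

\section{Reduction to a nonvanishing statement for biforms}

A {\em biform} of bidegree $(M,M)$ is a polynomial
\[
P(\ux;\uy)=\sum_{a,b=0}^{M}P_{a,b}\,x_1^{M-a}x_2^{a}\,y_1^{M-b}y_2^{b}\ .
\]
We put
\[
\langle P\rangle=\sum_{a=0}^{M}(-1)^a\binom{M}{a}^{-1}P_{a,M-a}\ .
\]
By (\ref{trans}), $\langle G(\ux)H(\uy)\rangle=(G,H)_M$ for $G,H\in S_M$. Hence $\langle\cdot\rangle$ is $SL_2$-invariant.

Given a prime $p$, we fix an extension $|\cdot|$ of the $p$-adic absolute value to $\CC$. Let $\OO=\{t\in\CC:|t|\le 1\}$. Its residue field $\kappa$ is algebraically closed of characteristic $p$. A bar denotes reduction to $\kappa$.

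\begin{Proposition}\label{key}
Let $e\ge 2$, let $p\equiv 1\pmod e$ be prime, and put $r_i=(p^i-1)/e$. Let $\Psi$ be a biform of bidegree $(e,e)$ with coefficients in $\OO$, and let $\varphi(\ux)=\Psi(\ux;\ux)$. Suppose that $\bar\varphi$ is nonzero and has $\nu$ distinct roots in $\mathbb{P}^1(\kappa)$, each of multiplicity at most $e$. Then $\langle\Psi^{r_i}\rangle\ne 0$ for some $i$ with $1\le i\le\max(1,\nu-2)$.
\end{Proposition}

This will be proved in \S4. To apply it we need the following standard case of semistable reduction.

\begin{Proposition}\label{ssred}
Suppose $F\in S_d$ is not a nullform. There are $g\in SL_2$ and $\lambda\in\CC^\times$ such that $\lambda\,g\cdot F$ has coefficients in $\OO$, and its reduction is nonzero with all roots of multiplicity at most $d/2$. This reduction has no more distinct roots than $F$.
\end{Proposition}

\noindent{\bf Proof:}
Since scalars are allowed, we may use any substitution in $GL_2$. Arrange that the roots $t_1,\ldots,t_d$, listed with multiplicity, are finite. Among the discs $\{t:|t-t_a|\le|t_b-t_a|\}$ that contain more than $d/2$ roots, take one of least radius. This radius is positive because $F$ is not a nullform. After an affine substitution the disc is $\OO$.

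Rescale each linear factor of $F$ so that its larger coefficient has absolute value $1$. The roots of $\bar F$ are then the reductions of the roots of $F$. Fewer than $d/2$ of them reduce to $\infty$. If more than $d/2$ had the same finite reduction, they would lie in a smaller disc of the above type.
\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{main}:}
Suppose $F$ is not a nullform. The vanishing of a homogeneous invariant is unaffected by $F\mapsto\lambda\,g\cdot F$, so we may assume that $F$ is normalized as in Proposition~\ref{ssred}. Apply Proposition~\ref{key} with $e=d$ and $\Psi=F(\ux)F(\uy)$. The roots of $\bar\varphi=\bar F^2$ have multiplicity at most $d$, and $\langle\Psi^{m}\rangle=(F^m,F^m)_{dm}$. This proves the second assertion. The first follows from Hilbert's criterion, since $\nu\le d$.
\qed

\medskip
For Theorem~\ref{stable}, let $d=2k$ and consider the polar
\[
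\Psi_F(\ux;\uy)=\frac{k!}{(2k)!}\left(y_1\frac{\partial}{\partial x_1}+y_2\frac{\partial}{\partial x_2}\right)^kF(\ux)\ .
\]
It depends equivariantly on $F$, and $\Psi_F(\ux;\ux)=F(\ux)$ by Euler's identity. Thus $\mathscr{M}_r(F)=\langle\Psi_F^r\rangle$ is an invariant of degree $r$. The next statement is a trace limit of the Kac--Murdock--Szeg\H{o} type~\cite{KMS}. The limit refers to the usual topology of $\CC$.

\begin{Proposition}\label{limit}
If $kr$ is even, then for every $F\in S_{2k}$,
\[
\lim_{n\to\infty}\frac{\mathscr{P}_{n,r}(F)}{n+1}=\frac{\mathscr{M}_r(F)}{kr+1}\ .
\]
\end{Proposition}

\noindent{\bf Proof:}
Let $G_j=x_1^{n-j}x_2^j$ and $u=j/n$. Uniformly for $0\le j\le n$,
\[
\frac{(n-k)!}{n!}\,\frac{\partial^kG_j}{\partial x_1^l\partial x_2^{k-l}}
=\left[(1-u)^lu^{k-l}+O(1/n)\right]x_1^{-l}x_2^{l-k}\,G_j\ .
\]
Inserting this in (\ref{trans}) shows that $\mathcal{L}_n^FG_j$ is a combination of the $G_{j+w}$ with $-k\le w\le k$. The coefficient of $G_{j+w}$ is $\tau_w(u)+O(1/n)$, where the polynomials $\tau_w$ are defined by
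\[
\sum_{w}\tau_w(u)\,x^w=\Psi_F(1,x;\,u/x,\,u-1)\ .
\]
Put $M=kr$ and $P=\Psi_F^r$. For $M\le j\le n-M$, the $j$-th diagonal entry of $(\mathcal{L}_n^F)^r$ therefore differs by $O(1/n)$ from the constant term in $x$ of $P(1,x;u/x,u-1)$. This constant term is
\[
\sum_{a=0}^{M}P_{a,M-a}\,u^a(u-1)^{M-a}\ .
\]
The remaining $2M$ diagonal entries are bounded. So the normalized trace tends to the integral of this polynomial over $[0,1]$. Since $M$ is even, the beta integral gives $\langle P\rangle/(M+1)$.
\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{stable}:}
If $F$ is normalized as in Proposition~\ref{ssred}, then $\Psi_F$ has coefficients in $\OO$, because $p>2k$. Proposition~\ref{key} with $e=k$ and Hilbert's criterion show that $\mathscr{M}_{r_1},\ldots,\mathscr{M}_{r_{d-2}}$ is a HSOP.

Being a HSOP is an open condition on lists $(\theta_i)$ of given degrees $(r_i)$. To see this, suppose that $R=\Inv_d$ is generated in degrees at most $D$. The list is a HSOP exactly when the ideal it generates has finite codimension. This holds exactly when, for some $N\ge 1$, the linear maps
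\[
\bigoplus_i R_{j-r_i}\longrightarrow R_j\ ,\qquad (a_i)\longmapsto\sum_i a_i\theta_i\ ,
\]
are onto for $N\le j<N+D$. For each $N$ this is an open condition.

Each $kr_i=p^i-1$ is even. By Proposition~\ref{limit}, $p^i\mathscr{P}_{n,r_i}/(n+1)$ converges to $\mathscr{M}_{r_i}$ in the finite-dimensional space $R_{r_i}$. This proves the first assertion. The second follows because an operator is nilpotent exactly when the traces of its positive powers vanish.
\qed

\section{A congruence for products of binomial coefficients}

In this section and the next, $e$, $p$ and $r_i=(p^i-1)/e$ are as in Proposition~\ref{key}. In particular $p$ is odd and $r_0=0$. We write $v$ for the $p$-adic valuation on $\mathbb{Q}$. From $r_i=r_a+p^ar_{i-a}$ we get
\begin{equation}\label{digits}
r_i\bmod p^a=r_a\quad(1\le a\le i)\ ,\qquad \lfloor r_i/p\rfloor=r_{i-1}\ .
\end{equation}
For a vector $l=(l_1,\ldots,l_e)$ of nonnegative integers, put
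\[
K_i(l)=\binom{r_i}{l_1}\cdots\binom{r_i}{l_e}\ .
\]
We set $K_i(l)=0$ if some $l_j$ is not an integer. The following congruence is in the spirit of those of Dwork~\cite{Dwork}.

\begin{Proposition}\label{cong}
Let $i\ge 1$ and suppose $N=p^i-(l_1+\cdots+l_e)$ is positive. Then
\[
K_i(l)\equiv K_{i-1}(l/p)\pmod{p^{v(N)}}\ .
\]
\end{Proposition}

\noindent{\bf Proof:}
Both sides equal $1$ if $l=0$, and both vanish if some $l_j>r_i$. Exclude these cases, and put $s=v(N)$ and $t=\min_jv(l_j)$. Then $s=v(l_1+\cdots+l_e)$ and $t\le s<i$.

By Legendre's formula, the valuation of $\binom{r_i}{l_j}$ is the number of $a\ge1$ for which $l_j\bmod p^a$ exceeds $r_i\bmod p^a$. If $t<a\le s$, the sum of the $e$ residues $l_j\bmod p^a$ is a positive multiple of $p^a=er_a+1$. One of them must then exceed $r_a$. By (\ref{digits}),
\begin{equation}\label{carries}
v(K_i(l))\ge s-t\ .
\end{equation}
This finishes the proof if $t=0$, since then $K_{i-1}(l/p)=0$.

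Suppose $t\ge 1$, and write
\[
\binom{r_i}{l_j}=\frac{r_i(r_i-1)\cdots(r_i-l_j+1)}{1\cdot 2\cdots l_j}\ .
\]
By (\ref{digits}), the factors divisible by $p$ contribute exactly $\binom{r_{i-1}}{l_j/p}$. The other factors, above and below, run $l_j/p^t$ times through the units modulo $p^t$. Therefore $K_{i-1}(l/p)=\varepsilon K_i(l)$ with $\varepsilon\in 1+p^t\ZZ_{(p)}$. By (\ref{carries}), the difference $(1-\varepsilon)K_i(l)$ has valuation at least $s$.
\qed

\medskip
We now recall what we need about Witt vectors. Call a sequence $(g_i)_{i\ge 0}$ in a commutative ring $R$ a {\em ghost sequence} if there are $w_0,w_1,\ldots\in R$, its {\em components}, with
\[
g_i=\sum_{j=0}^{i}p^jw_j^{p^{i-j}}\qquad(i\ge 0)\ .
\]
The components are unique if $R$ has no $p$-torsion. Suppose $R$ has an endomorphism $\sigma$ with $\sigma(w)\equiv w^p\pmod p$ for all $w$. Dwork's criterion says that $(g_i)$ is then a ghost sequence if and only if
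\begin{equation}\label{dwork}
g_i\equiv\sigma(g_{i-1})\pmod{p^i}\qquad(i\ge 1)\ .
\end{equation}
This follows by induction from $\sigma(w)^{p^{s-1}}\equiv w^{p^s}\pmod{p^s}$. Applying the criterion to polynomial rings over $\ZZ$ and specializing gives the following fact, valid in any ring: {\em the difference of two ghost sequences is a ghost sequence, and so is the shift $(g_{i+1})_{i\ge 0}$ of a ghost sequence.}

\begin{Proposition}\label{ghost}
Let $R=\ZZ_{(p)}[c,b_1,\ldots,b_e,z]$ be a polynomial ring, and let
$\psi(t)=c^et^e+b_1t^{e-1}+\cdots+b_e$. Then
\[
g_i=p^i\,c\int_0^z\psi(t)^{r_i}\,dt\qquad(i\ge 0)
\]
is a ghost sequence in $R$.
\end{Proposition}

\noindent{\bf Proof:}
First take $c=1$ and $\psi(t)=\prod_{j=1}^e(t+a_j)$. Work in $\ZZ_{(p)}[a_1,\ldots,a_e,z]$, and let $\sigma$ raise each variable to its $p$-th power. With $N=p^i-(l_1+\cdots+l_e)$ and $a^l=a_1^{l_1}\cdots a_e^{l_e}$, we have
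\[
g_i=p^i\sum_{l}K_i(l)\,a^l\,\frac{z^N}{N}\ ,\qquad
\sigma(g_{i-1})=p^i\sum_{l}K_{i-1}(l/p)\,a^l\,\frac{z^N}{N}\ .
\]
The sums run over those $l$ with $1\le N\le p^i$, so all coefficients lie in $\ZZ_{(p)}$. Proposition~\ref{cong} gives (\ref{dwork}). By uniqueness the components are symmetric in the $a_j$. They therefore lie in $\ZZ_{(p)}[b_1,\ldots,b_e,z]$.

The general sequence is obtained from this one by the substitution $b_j\mapsto c^{j-e}b_j$, $z\mapsto cz$. Its components thus lie in $R[1/c]$. They also lie in $R[1/p]$, because $g_i\in R$. Hence they lie in $R$.
\qed

\section{Proof of the nonvanishing statement}

We keep the hypotheses of Proposition~\ref{key} and assume that, for some $h\ge1$,
\begin{equation}\label{vanish}
\langle\Psi^{r_1}\rangle=\cdots=\langle\Psi^{r_h}\rangle=0\ .
\end{equation}
We must show that $h\le\nu-3$. We will do so by constructing $h$ linearly independent differentials in a space of dimension $\max(0,\nu-3)$.

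Write $\Psi(x,y)$ for $\Psi(1,x;1,y)$ and $\varphi(x)$ for $\Psi(x,x)$. Thus $\deg\varphi\le 2e$. The ring
\[
B=\OO[x,x^{-1}][c]/(c^e-\varphi)
\]
is a free $\OO$-module with basis $c^ax^j$, $0\le a<e$, $j\in\ZZ$. Consider its submodules
\[
B^+=c\,\OO[x]\ ,\qquad B^-=c\,x^{-2}\,\OO[x^{-1}]\ .
\]
Together they contain all the monomials $cx^j$ except $c/x$. We have $(cb)^p=c\,\varphi^{r_1}b^p$ and $\deg\varphi^{r_1}\le 2p-2$. So each of $B^+$ and $B^-$ is stable under taking $p$-th powers.

\begin{Proposition}\label{split}
There are $\alpha_0,\alpha_1,\ldots\in B$ with $\alpha_0=-c/x$, together with $\beta_1,\ldots,\beta_h\in B^+$ and $\gamma_1,\ldots,\gamma_h\in B^-$, such that
\begin{equation}\label{spliteq}
\sum_{j=0}^{i}p^j\alpha_j^{p^{i-j}}=\sum_{j=1}^{i}p^{j-1}\left(\beta_j^{p^{i-j}}+\gamma_j^{p^{i-j}}\right)\qquad(1\le i\le h)\ .
\end{equation}
\end{Proposition}

\noindent{\bf Proof:}
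The polynomial $\psi(t)=t^e\,\Psi(x,x+1/t)$ has coefficients in $\OO[x]$, and its coefficient of $t^e$ is $\varphi=c^e$. Specialize Proposition~\ref{ghost} to this $\psi$ and to $z=-1/x$. We get a ghost sequence $(g_i)$ in $B$. Let the $\alpha_j$ be its components, so that $\alpha_0=g_0=-c/x$.

Put $M=p^i-1$, which is even, and $P=\Psi^{r_i}$. Then
\[
\psi(t)^{r_i}=\sum_{a,b}P_{a,b}\,x^a(1+xt)^b\,t^{M-b}\ .
\]
The substitution $t=-u/x$ and the beta integral give
\[
g_i=-c\sum_{a,b}(-1)^b\binom{M}{b}^{-1}P_{a,b}\,x^{a+b-M-1}\ .
\]
The coefficient of $c/x$ in $g_i$ is therefore $-\langle\Psi^{r_i}\rangle$. By (\ref{vanish}),
\[
g_i\in B^+\oplus B^-\qquad(1\le i\le h)\ .
\]

Now let $1\le i\le h$, and suppose $\beta_j,\gamma_j$ have been found for $j<i$. Take the shifted sequence $(g_1,g_2,\ldots)$, and subtract from it the ghost sequences with components $(\beta_1,\ldots,\beta_{i-1},0,\ldots)$ and $(\gamma_1,\ldots,\gamma_{i-1},0,\ldots)$. The result is a ghost sequence whose first $i-1$ terms vanish. As $B$ has no $p$-torsion, its first $i-1$ components vanish too. Its next term is thus
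\[
g_i-\sum_{j=1}^{i-1}p^{j-1}\left(\beta_j^{p^{i-j}}+\gamma_j^{p^{i-j}}\right)=p^{i-1}\delta
\]
for some $\delta\in B$. The left side lies in $B^+\oplus B^-$, which is spanned by part of a basis of $B$. Hence $\delta=\beta_i+\gamma_i$ with $\beta_i\in B^+$ and $\gamma_i\in B^-$.
\qed

\medskip
Since $e$ is a unit of $\OO$, the derivation $d/dx$ extends to $B[1/\varphi]$ by $c'=c\varphi'/(e\varphi)$. Choose an $e$-th root $\bar c$ of $\bar\varphi$, and let $E=\kappa(x)(\bar c)$. This field is separable over $\kappa(x)$. Reduction defines a homomorphism $B[1/\varphi]\to E$ which commutes with $d/dx$.

Differentiate (\ref{spliteq}) in $B[1/\varphi]$, cancel the factor $p^{i-1}$, and pass to $E$. The left side still carries a factor $p$, so it disappears. We obtain two expressions for a differential of $E$:
\begin{equation}\label{eta}
\eta_i:=\sum_{j=1}^{i}\bar\beta_j^{\,p^{i-j}-1}\,d\bar\beta_j=-\sum_{j=1}^{i}\bar\gamma_j^{\,p^{i-j}-1}\,d\bar\gamma_j\qquad(1\le i\le h)\ .
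\end{equation}
Let $Q\in\kappa[x]$ be the monic squarefree polynomial with the same roots as $\bar\varphi(x)$.

\begin{Proposition}\label{space}
For each $i$, we have $\eta_i=(T_i/Q)\,\bar c\,dx$ with $T_i\in\kappa[x]$ of degree at most $\nu-4$. In particular $\eta_i=0$ if $\nu\le 3$.
\end{Proposition}

\noindent{\bf Proof:}
For $b\in\kappa[x,x^{-1}]$ and $s\ge 0$,
\[
(\bar cb)^{p^s-1}\,d(\bar cb)=\bar\varphi^{\,r_s}\,b^{p^s-1}\left(b'+\frac{b\,\bar\varphi'}{e\,\bar\varphi}\right)\bar c\,dx\ .
\]
The first expression in (\ref{eta}) involves only polynomials $b$. Since $Q\bar\varphi'/\bar\varphi$ is a polynomial, so is $T_i$.

The second expression involves only $b$ of degree at most $-2$, where the degree of a rational function is its order of growth at $\infty$. For such $b$, the factor $\bar\varphi^{\,r_s}b^{p^s-1}$ has degree at most $0$, and the bracket has degree at most $-3$. If $\infty$ is a root of the form $\bar\varphi$, then $\deg Q=\nu-1$ and the bound follows. Otherwise $\deg Q=\nu$ and $\deg\bar\varphi=2e$. In that case the two contributions to the coefficient of $x^{-3}$ in the bracket cancel. The bracket then has degree at most $-4$, and the bound follows again.
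\qed

\medskip
The hypothesis on multiplicities is used only in the next step.

\begin{Proposition}\label{indep}
The differentials $\eta_1,\ldots,\eta_h$ are linearly independent over $\kappa$.
\end{Proposition}

\noindent{\bf Proof:}
We first show that $\eta_1\ne 0$. Write $\bar\beta_1=\bar c\,b_1$ and $\bar\gamma_1=\bar c\,x^{-p}b_0$. Reducing (\ref{spliteq}) for $i=1$ gives $\bar\beta_1+\bar\gamma_1=(-\bar c/x)^p$, that is,
\[
x^pb_1+b_0=-\bar\varphi^{\,r_1}\ .
\]
Here $b_1$ is a polynomial, $b_0$ involves only exponents at most $p-2$, and the right side has degree at most $2p-2$. So $b_0$ and $b_1$ are polynomials of degree at most $p-2$, and they are not both zero.

Suppose $\eta_1=0$. Then $d(\bar cb_1)=d(\bar cb_0)=0$ by (\ref{eta}). Let $b\in\{b_0,b_1\}$ be nonzero, so that
\[
e\,\frac{db}{b}+\frac{d\bar\varphi}{\bar\varphi}=0\ .
\]
Regard $b$ and $\bar\varphi$ as binary forms of degrees $p-2$ and $2e$. Let $\lambda_\xi$ and $\mu_\xi$ be their respective multiplicities at $\xi\in\mathbb{P}^1(\kappa)$. Taking residues gives
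\[
e\lambda_\xi+\mu_\xi\equiv 0\pmod p\ .
\]
This includes $\xi=\infty$, because $e(p-2)+2e\equiv 0$. Since $er_1\equiv-1$, we get $\lambda_\xi\equiv r_1\mu_\xi\pmod p$. But $\mu_\xi\le e$ implies $0\le r_1\mu_\xi\le p-1$, and hence $\lambda_\xi\ge r_1\mu_\xi$. Summing over $\xi$ gives $p-2\ge 2er_1=2p-2$, which is false. So $\eta_1\ne 0$.

The Cartier operator $\mathcal{C}$ on the differentials of $E$ (see~\cite{Serre}) is additive and satisfies
\[
\mathcal{C}(u^p\omega)=u\,\mathcal{C}(\omega)\ ,\qquad \mathcal{C}(du)=0\ ,\qquad \mathcal{C}(u^{p-1}du)=du\ .
\]
It therefore sends $u^{p^s-1}du$ to $u^{p^{s-1}-1}du$ for $s\ge 1$. Thus $\mathcal{C}\eta_1=0$ and $\mathcal{C}\eta_i=\eta_{i-1}$ for $i\ge 2$. If $\eta_i$ were a $\kappa$-linear combination of $\eta_1,\ldots,\eta_{i-1}$, applying $\mathcal{C}^{i-1}$ would give $\eta_1=0$.
\qed

\medskip
Propositions~\ref{space} and~\ref{indep} show that $h\le\nu-3$. So (\ref{vanish}) fails for $h=\max(1,\nu-2)$. This proves Proposition~\ref{key}, and with it Theorems~\ref{main} and~\ref{stable}.

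\section{The regular sequence conjecture for $n=k$ and for odd $n$}

In this section $d=2k$ with $k$ even. Theorem~\ref{small} follows from the two propositions below. The first adapts an argument of Friedland on the multiplicative inverse eigenvalue problem~\cite{Friedland}.

\begin{Proposition}
The sequence $\mathscr{P}_{k,2},\ldots,\mathscr{P}_{k,k+1}$ is regular in $\CC[f_0,\ldots,f_d]$ and in $\Inv_d$.
\end{Proposition}

\noindent{\bf Proof:}
Let $\ell_i=x_1+t_ix_2$, where $t_0,\ldots,t_k$ are distinct. The $\ell_i^k$ form a basis of $S_k$, and $(\ell_i^{2k},\ell_j^k)_k=(t_i-t_j)^k\ell_i^k$. For $F=\sum_ic_i\ell_i^{2k}$, the matrix of $\mathcal{L}_k^F$ in this basis is therefore $\left(c_i(t_i-t_j)^k\right)_{i,j}$. Hence
\begin{equation}\label{minors}
\mathscr{H}_{k,s}(F)=\sum_{\#I=s}D_I\prod_{i\in I}c_i\ ,\qquad D_I=\det\left((t_i-t_j)^k\right)_{i,j\in I}\ .
\end{equation}
As the $c_i$ and $t_i$ vary, these forms $F$ are dense in $S_{2k}$. Indeed, the forms $\ell_i^{2k}$ and $x_2\ell_i^{2k-1}$ span $S_{2k}$, by Hermite interpolation.

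By~\cite[Theorem 1]{Abd}, the invariants $\mathscr{P}_{k,2},\ldots,\mathscr{P}_{k,k+1}$ are algebraically independent. By Newton's identities, $\mathscr{H}_{k,s}$ is then not identically zero for $2\le s\le k+1$. By (\ref{minors}) and symmetry, each $D_I$ with $\#I\ge 2$ is a nonzero polynomial in the $t_i$. Fix the $t_i$ so that none of these polynomials vanishes. Let $U$ be the span of the $\ell_i^{2k}$, which has dimension $k+1$.

Let $Z\subset S_{2k}$ be the common zero set of $\mathscr{P}_{k,2},\ldots,\mathscr{P}_{k,k+1}$. It is the cone of those $F$ for which $\mathcal{L}_k^F$ is nilpotent. If $F\in U$ has exactly $s\ge 2$ nonzero coordinates $c_i$, then the sum (\ref{minors}) has exactly one nonzero term, and $F\notin Z$. So $\dim(Z\cap U)\le 1$. Every component of $Z$ contains the origin, and $U$ has codimension $k$. Therefore $\dim Z\le k+1$.

Our $k$ homogeneous polynomials thus cut out a set of codimension $k$. They consequently form a regular sequence in the polynomial ring. The Reynolds operator makes $\Inv_d$ a direct summand of that ring as an $\Inv_d$-module, so the sequence is regular in $\Inv_d$ as well.
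\qed

\begin{Proposition}
If $n>k$ is odd, then $\mathscr{P}_{n,n+1}$ is a polynomial without constant term in $\mathscr{P}_{n,2},\ldots,\mathscr{P}_{n,(n+1)/2}$.
\end{Proposition}

\noindent{\bf Proof:}
The bilinear form $(G,H)_n$ on $S_n$ is alternating and nondegenerate. With symbolic letters $a,b,c$ for $F,G,H$, we have
\[
(\mathcal{L}_n^FG,H)_n=(ab)^k(ac)^k(bc)^{n-k}\ .
\]
This is also alternating in $G,H$, since $n-k$ is odd. So $\det(\lambda\,{\rm Id}-\mathcal{L}_n^F)$ is a constant times the square of a Pfaffian, and all eigenvalues have even multiplicity. The numbers $\frac12\mathscr{P}_{n,r}(F)$ are then the power sums of $(n+1)/2$ numbers with sum zero. The claim follows from Newton's identities.
\qed

\section{Explicit examples}

With the least admissible prime, Theorem~\ref{main} gives parameters of the following degrees.
\[
\begin{array}{c|c|l}
d & p & \text{degrees}\\ \hline
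3 & 7 & 4\\
4 & 5 & 2,\ 12\\
5 & 11 & 4,\ 48,\ 532\\
6 & 7 & 2,\ 16,\ 114,\ 800
\end{array}
\]
For the cubic, the theorem says that $(F^2,F^2)_6$ is a nonzero multiple of the discriminant.

The quartic can be checked by hand. Up to the action of $GL_2$, the only zero of $(F,F)_4$ that is not a nullform is $F=x_1^4+x_1x_2^3$. For this form,
\[
(F^6,F^6)_{24}=\sum_{j=2}^{6}(-1)^j\,\frac{\binom{6}{j}\binom{6}{8-j}}{\binom{24}{3j}}
=\frac{30}{134596}-\frac{240}{1307504}+\frac{225}{2704156}\equiv 20\pmod{25}\ .
\]
The value is nonzero, but it vanishes modulo $5$. Plain reduction modulo $p$ would therefore miss it, which is why the proof goes through Witt vectors.

For the sextic $F=x_1(x_1^5+x_2^5)$, symmetry forces all invariants of degree prime to $5$ to vanish. Only the last parameter, of degree $800$, detects this form. Likewise $x_1^2x_2(x_1^3+x_2^3)$ is detected only in degrees divisible by $3$, and so only by the third parameter. These forms have $\nu=6$ and $\nu=5$, so the bound $\nu-2$ is attained in both cases.

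\section{What remains of Dixmier's conjecture}

Theorem~\ref{stable} passes to the limit $n\to\infty$. At the particular value $n=d-2$ one must also rule out accidental zeros of individual matrix entries. Abdesselam~\cite[\S5]{Abd} observed that Conjecture~\ref{dix} implies the nonvanishing of a family of $6j$ symbols. It also implies the nonvanishing of a three-parameter family of $3j$ symbols.

\begin{Proposition}
Assume Conjecture~\ref{dix} for $d=2k$. If $1\le b<k$, $\gcd(b,k)=1$ and $k-1\le j\le k+b-1$, then
\[
\left(x_1^{k+b}x_2^{k-b},\ x_1^{2k-2-j}x_2^{j}\right)_k\ne 0\ .
\]
\end{Proposition}

\noindent{\bf Proof:}
The form $F=x_2^{2k}+x_1^{k+b}x_2^{k-b}$ is not a nullform. In the monomial basis, $\mathscr{P}_{2k-2,r}(F)$ is a weighted sum over closed walks in $\{0,\ldots,2k-2\}$ with steps $+k$ and $-b$. Modulo $k+b$ both steps equal the unit $k$, so a closed walk visits every residue class. The index $j$ is alone in its class, and $j+k$ is out of range. Hence every closed walk uses the step from $j$ to $j-b$. If the displayed transvectant were zero, this step would have weight zero, and $\mathcal{L}^F_{2k-2}$ would be nilpotent.
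\qed

\medskip
Our method gives no control over these coefficients. It leaves open Conjecture~\ref{dix}, as well as Conjecture~\ref{abd} for even $n>k$.

\end{document}
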